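\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\OPTd}{\mathsf{OPT}^{\mathrm{Das}}}
\newcommand{\OPTm}{\mathsf{OPT}^{\mathrm{MW}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Learning-Augmented Hierarchical Clustering by Voting and Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
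A \emph{splitting oracle} for hierarchical clustering (HC) takes three vertices and names the one that an optimal tree separates first. Its errors are randomly located, adversarially chosen, and permanent. Braverman, Ergun, Wang, and Zhou [ICML'25] showed that such an oracle gives an $O(1)$-approximation to Dasgupta's objective in polynomial time and a $(1-o(1))$-approximation to the Moseley--Wang objective in $\tilde O(n^2)$ time. We give a short, elementary proof of these theorems and of their streaming and PRAM versions. It yields:
\begin{itemize}
\item an \emph{optimal} tree for Dasgupta's objective in polynomial time;
\item a $(1-O(\frac{\log n}{n}))$-approximation to the Moseley--Wang objective in $O(n\log^4 n)$ time.
\end{itemize}
One procedure replaces both partial-tree constructions of the original proof. It finds the top split of a sample of size $O(\log n)$, lets one side of that split vote on comparisons, and sorts.
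\end{abstract}

\section{Introduction}

Hierarchical clustering arranges $n$ data points as the leaves of a binary tree so that similar points stay together as long as possible. Given a weighted similarity graph, the quality of a tree is usually measured by the cost of Dasgupta~\cite{Das16} or the revenue of Moseley and Wang~\cite{MW17}. The cost can be approximated within $O(\sqrt{\log n})$ in polynomial time~\cite{CC17,CKMM19}. Under the Small Set Expansion hypothesis, the cost has no constant-factor approximation~\cite{CC17,RP17}, and the revenue has no approximation scheme~\cite{CYL20}.

\paragraph{Learning-augmented algorithms.}
Braverman, Ergun, Wang, and Zhou~\cite{BEWZ25} showed that noisy advice about triplets removes these barriers. They recover the optimal tree up to pieces of size $O(\log n)$ in two ways. A \emph{strongly consistent} partial tree, built in $\tilde O(n^3)$ time, serves Dasgupta's objective. A \emph{weakly consistent} one, built in $\tilde O(n^2)$ time, serves the Moseley--Wang objective. The second construction needs horizon sets, orphaned vertices, a root test, and a merging routine, and using it needs exchange arguments about optimal trees.

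\subsection{Our Contributions}

We show that the strongly consistent tree can be built directly in $\tilde O(n)$ time, with a proof of about two pages (Section~\ref{sec:construction}). Weakly consistent trees are then unnecessary. The four theorems below imply Theorems 1--4 of~\cite{BEWZ25}, respectively, in the same oracle model. Throughout, $G=(V,E,w)$ has $n$ vertices, and ``with high probability'' means with probability $1-O(n^{-2})$.

\begin{theorem}\label{thm:das}
With polynomial time and $O(n\log^4 n)$ queries to a splitting oracle, one can find with high probability a tree $\cT$ with $\cost_G(\cT)=\OPTd(G)$.
\end{theorem}

The earlier guarantee was an $O(1)$-approximation with $O(n^3)$ queries. In both proofs the exponent of the running time is large. Reducing it costs a small approximation factor.

\begin{theorem}\label{thm:fast}
With $O(|E|+n\polylog n)$ time and $O(n\log^4 n)$ queries, one can find with high probability a tree $\cT$ with $\cost_G(\cT)\le O(\sqrt{\log\log n})\cdot\OPTd(G)$.
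\end{theorem}

The same ratio previously took $O(n^3\log n)$ time and $O(n^3)$ queries. For the revenue, the earlier bounds were ratio $1-o(1)$, time $O(n^2\polylog n)$, and $O(n^2)$ queries.

\begin{theorem}\label{thm:mw}
With $O(n\log^4 n)$ time and queries, one can find with high probability a tree $\cT$ with $\rev_G(\cT)\ge(1-O(\frac{\log n}{n}))\cdot\OPTm(G)$.
\end{theorem}

The results carry over to the two sublinear models considered in~\cite{BEWZ25}.

\begin{theorem}\label{thm:sublinear}
With high probability:
\begin{itemize}
\item the tree of Theorem~\ref{thm:das} can be found in one pass over a dynamic stream of length $\poly(n)$, with an offline oracle, in polynomial time and $O(n\log^2 n)$ bits of space;
\item the tree of Theorem~\ref{thm:mw} can be found on a PRAM with $O(n^2\log^3 n)$ work and $O(\log^3 n)$ depth.
\end{itemize}
\end{theorem}

\paragraph{Related work and sources of ideas.}
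From~\cite{BEWZ25} we take the model, the notion of a partial tree, the two counters in Algorithm~\ref{alg:split}, and the reductions from both objectives and from streaming to strongly consistent trees. We reprove everything that we use from that paper.

Reconstruction from triplets has a longer history. Emamjomeh-Zadeh and Kempe~\cite{EK18} give a quicksort-like algorithm for exact answers and an insertion algorithm for noise that is redrawn on each query. Brown and Truszkowski~\cite{BT11} handle permanent errors for quartets. Two other works are closest to our construction. Eriksson, Dasarathy, Singh, and Nowak~\cite{EDSN11} let a logarithmic-size sample vote, using what is essentially our counter $c_2$, and recover all clusters of size $\Omega(\log n)$ \emph{provided that the splits are balanced}. Arunachaleswaran, De, and Kannan~\cite{ADK22}, in a distance-based noise model, use the leaves of a known subtree as witnesses to locate other leaves along the path above it. Our sorting step is a form of their idea. What we add is a min--max rule that finds witnesses with no balance assumption (Lemma~\ref{lem:split}), and a recursion in which one sample per call suffices.

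\section{Technical Overview}

\subsection{Why is one split not enough to get started?}
A natural way to find the top split of a set $R$ is to fix a vertex $a$ and count, for each $v$, the vertices that split away from $(a,v)$. The count is zero if $v$ is on the side opposite to $a$. Otherwise it is at least the size of that opposite side. The test therefore survives noise if the opposite side is large, but we do not know which vertices $a$ have this property.

We find one from the following identity. The maximum over $v$ of the number of $t$ such that $v$ splits away from $(u,t)$ is exactly the size of $u$'s own side, minus one. So we take for $a$ the vertex that minimizes the noisy version of this maximum. The side $B$ opposite to $a$ then holds more than a third of $R$.

\subsection{The construction of the partial HC tree}
We apply this rule only to a sample $R$ of size $O(\log n)$. The rest of the optimal tree consists of subtrees hanging off the path from $B$ to the root. For $x$ and $y$ in these subtrees, every triplet $\{x,y,t\}$ with $t\in B$ carries the same information, namely which of $x,y$ hangs higher. A majority vote over $B$ is thus an error-free comparison, and one sort reveals all the hanging subtrees in order. We recurse on them and on the subtree at the foot of the path. Every recursive call is on a full subtree, so nothing has to be merged. No piece contains the whole sample, which limits the recursion depth to $O(\log^2 n)$.

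\section{Preliminaries}

\subsection{The hierarchical clustering problem}
An \emph{HC tree} on $V$ is a rooted tree with leaf set $V$ in which every internal node has two children. A \emph{cluster} is the set of leaves below a node, and we identify nodes with their clusters. Any two clusters are nested or disjoint. We say that $x$ \emph{splits away} from $(y,z)$ if some cluster contains $y$ and $z$ but not $x$. Exactly one of any three distinct vertices splits away from the other two.

Edge weights are nonnegative. We use a RAM with $O(\log n)$-bit words, and a weight occupies $O(1)$ words. The bound on weights matters only for the time in Theorem~\ref{thm:fast} and the space in Theorem~\ref{thm:sublinear}.

\subsection{Objective functions}
Let $n_\cT(u,v)$ be the size of the smallest cluster of $\cT$ containing $u$ and $v$. The two objectives are
\[
\cost_G(\cT)=\sum_{uv\in E}w(uv)\,n_\cT(u,v),\qquad
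\rev_G(\cT)=\sum_{uv\in E}w(uv)\,\bigl(n-n_\cT(u,v)\bigr).
\]
We write $\OPTd(G)$ for the minimum cost and $\OPTm(G)$ for the maximum revenue. The sum of the two objectives does not depend on $\cT$, so they have the same optimal trees. Fix an optimal tree $\cT^*$. Unless another tree is named, clusters and splitting away refer to $\cT^*$.

\subsection{The splitting oracle model}
\begin{definition}[Splitting oracle~\cite{BEWZ25}]
Each three-element subset of $V$ is \emph{corrupted} independently with probability $1/10$. If $\{x,y,z\}$ is not corrupted, then $\cO(x,y,z)$ is the vertex that splits away from the other two. If it is corrupted, an adversary chooses the answer. A query takes $O(1)$ time, and repeating it gives the same answer.
\end{definition}
The value $1/10$ is the one fixed in~\cite{BEWZ25}; Appendix~\ref{app} treats other values. Our adversary may know the whole corrupted set and the algorithm's random choices.

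\section{The Definition and Result for Partial Hierarchical Clustering Trees}

Put $M=\lceil 600\ln n\rceil$. We may assume $n\ge M$, since otherwise $n$ is bounded by a constant.

\begin{definition}[Partial tree]
A cluster is \emph{large} if it has at least $M$ vertices. A \emph{super-vertex} is an inclusion-maximal cluster that is not large. The \emph{partial tree} $\cI^*$ is obtained from $\cT^*$ by contracting the subtree of each super-vertex to a leaf. A \emph{completion} of $\cI^*$ replaces each super-vertex $K$ by some HC tree $\cT_K$ on $K$.
\end{definition}

The super-vertices partition $V$, and $\cT^*$ is one of the completions. In the terminology of~\cite{BEWZ25}, $\cI^*$ is strongly consistent with $\cT^*$. All completions agree on pairs from different super-vertices:
\begin{equation}\label{eq:cross}
n_\cT(u,v)=n_{\cT^*}(u,v)\quad\text{if $\cT$ is a completion and $u,v$ lie in different super-vertices.}
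\end{equation}

\begin{theorem}\label{thm:partial}
Given only $V$ and $\cO$, one can compute $\cI^*$ with high probability in $O(n\log^4 n)$ time and queries, using $O(n\log n)$ bits of space. On a CREW PRAM, $O(n^2\log^3 n)$ work and $O(\log^3 n)$ depth suffice.
\end{theorem}

This also answers the question in~\cite[Section 4.2]{BEWZ25} of whether $\tilde O(n)$ time and queries are enough. We derive Theorems~\ref{thm:das}--\ref{thm:sublinear} first and prove Theorem~\ref{thm:partial} in Section~\ref{sec:construction}.

\section{Algorithms for Dasgupta's Objective}

It is enough to solve the problem separately inside each super-vertex.

\begin{lemma}\label{lem:completion}
Let $\alpha\ge1$, and let $\cT$ be a completion in which every $\cT_K$ is an $\alpha$-approximation for the induced graph $G[K]$. Then $\cost_G(\cT)\le\alpha\cdot\cost_G(\cT^*)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:cross}, the edges between super-vertices have the same total cost $X\ge 0$ in $\cT$ and $\cT^*$. Hence
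\[
\cost_G(\cT)=X+\sum_K\cost_{G[K]}(\cT_K)\le X+\alpha\sum_K\cost_{G[K]}(\cT^*_K)\le\alpha\cdot\cost_G(\cT^*).\qedhere
\]
\end{proof}

\subsection{An optimal tree in polynomial time}
Dynamic programming over subsets~\cite{GMM20} would suffice for Theorem~\ref{thm:das}. The streaming result also needs small space, so we use divide and conquer in the style of Gurevich and Shelah~\cite{GS87}.

\begin{lemma}\label{lem:exact}
A minimum-cost HC tree of a $k$-vertex graph can be found in $2^{O(k)}$ time while storing $O(k^2)$ numbers.
\end{lemma}
\begin{proof}
Give each vertex a mass, initially $1$, and measure clusters by total mass in the definition of cost. For a vertex set $C$, form $G/C$ by merging $C$ into one vertex of the same total mass, deleting the edges inside $C$, and adding the weights of parallel edges. A tree having $C$ as a cluster is the same thing as a tree for $G[C]$ together with a tree for $G/C$, and its cost is the sum of their costs.

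If $k\le3$, try all trees. If $k\ge4$, every tree has a cluster $C$ with $k/3<|C|\le 2k/3$: descend from the root into the larger child until the number of leaves is at most $2k/3$. So we try each set $C$ of such a size in turn, solve $G[C]$ and $G/C$ recursively, and keep the best result.

Each subproblem has $k'\le 2k/3+1$ vertices, that is, $k'-3\le\frac23(k-3)$. A branch of the recursion therefore has length $O(\log k)$, its sizes sum to $3k+O(\log k)$, and their squares sum to $O(k^2)$. A call of size $j$ makes at most $2^{j+1}$ calls and stores $O(j^2)$ numbers. Both bounds follow.
\end{proof}

\paragraph{Finalizing the proof of Theorem~\ref{thm:das}.}
Compute $\cI^*$ and apply Lemma~\ref{lem:exact} to each $G[K]$. This takes $n\cdot 2^{O(M)}=\poly(n)$ time. By Lemma~\ref{lem:completion} with $\alpha=1$, the completion is optimal.\qed

\subsection{A faster $O(\sqrt{\log\log n})$-approximation}
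As in~\cite{BEWZ25}, we use the standard algorithm that has no oracle.

\begin{proposition}[\cite{CC17,CKMM19}, using~\cite{ARV09}]\label{prop:arv}
There is a randomized polynomial-time algorithm that, on a graph with $k\ge2$ vertices and nonnegative weights, returns with probability at least $1/2$ an HC tree whose cost is $O(\sqrt{\log k})$ times the minimum.
\end{proposition}

\paragraph{Finalizing the proof of Theorem~\ref{thm:fast}.}
Compute $\cI^*$, and extract all the graphs $G[K]$ in one scan of $E$. On each $G[K]$ with $|K|\ge 2$, run Proposition~\ref{prop:arv} independently $\lceil3\log_2 n\rceil$ times and keep the cheapest tree. This takes $\polylog n$ time per super-vertex, and it succeeds on all of them with probability at least $1-n^{-2}$. Apply Lemma~\ref{lem:completion} with $\alpha=O(\sqrt{\log M})$.\qed

\section{An Algorithm for the Moseley--Wang Objective}

\paragraph{Proof of Theorem~\ref{thm:mw}.}
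Compute $\cI^*$ and output any completion $\cT$. By~\eqref{eq:cross}, an edge between super-vertices earns the same revenue in $\cT$ as in $\cT^*$. An edge $e$ inside a super-vertex earns at least $(n-M)w(e)$ in $\cT$ and at most $n\,w(e)$ in $\cT^*$. Summing over the edges gives $\rev_G(\cT)\ge(1-M/n)\,\rev_G(\cT^*)$.\qed

\section{Learning-Augmented Sublinear Algorithms}

\paragraph{Proof of Theorem~\ref{thm:sublinear}.}
In the streaming model of~\cite{BEWZ25}, the oracle is available before the edge insertions and deletions arrive. Compute $\cI^*$ at that time. During the stream, maintain the weight of each pair that lies inside a super-vertex. There are at most $nM$ such pairs, each needing $O(\log n)$ bits. Afterwards, apply Lemma~\ref{lem:exact} to one super-vertex at a time, in $O(\log^3 n)$ further bits. The output is the tree of Theorem~\ref{thm:das}.

On a PRAM, compute $\cI^*$ by Theorem~\ref{thm:partial}, and in parallel put an arbitrary tree on each super-vertex. The proof of Theorem~\ref{thm:mw} applies to this completion.\qed

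\section{The Algorithm for the Partial HC Tree: Proof of Theorem~\ref{thm:partial}}\label{sec:construction}

Choose a uniformly random order $\pi$ of $V$, once and independently of the corrupted triplets. For a set $S$ with $|S|\ge M$, let $R(S)$ consist of its first $M$ vertices under $\pi$.

Call an $M$-element set $R$ \emph{reliable} if, for all distinct $u,v\in V$, fewer than $M/6$ of the triplets $\{u,v,t\}$ with $t\in R\setminus\{u,v\}$ are corrupted. The next lemma is the only fact about the noise that we need.

\begin{lemma}\label{lem:reliable}
With probability at least $1-n^{-2}$, the set $R(S)$ is reliable for every large cluster $S$.
\end{lemma}
\begin{proof}
Fix $\pi$, which determines all the sets $R(S)$. For given $S,u,v$, the number of corrupted triplets is dominated by a $\mathrm{Bin}(M,1/10)$ variable. By Hoeffding's inequality, it is at least $M/6$ with probability at most $\exp(-2M/15^2)\le n^{-5}$. There are fewer than $n$ large clusters and fewer than $n^2$ pairs.
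\end{proof}

\subsection{An algorithm to split the sample}

The smallest cluster containing $R$ has two children. They divide $R$ into two nonempty parts, which we call its \emph{sides}. For distinct $u,v\in R$, define
\[
c_1(u,v)=\bigl|\{t\in R\setminus\{u,v\}:\cO(u,v,t)=v\}\bigr|,\qquad
c_2(u,v)=\bigl|\{t\in R\setminus\{u,v\}:\cO(u,v,t)=t\}\bigr|.
\]

\begin{algorithm}[H]
\caption{$\texttt{split-sample}(R)$}\label{alg:split}
Let $a\in R$ minimize $f(u)=\max_{v\in R\setminus\{u\}}c_1(u,v)$\;
\Return $a$ and $B=\{v\in R\setminus\{a\}:c_2(a,v)<M/6\}$\;
\end{algorithm}

\begin{lemma}\label{lem:split}
If $R$ is reliable, then $B$ is the side of $R$ that does not contain $a$, and $|B|>M/3$.
\end{lemma}
\begin{proof}
Let $c_1^*,c_2^*$ be the counts that an error-free oracle would give. By reliability, $|c_i(u,v)-c_i^*(u,v)|<M/6$ for $i=1,2$. Let $s(u)$ be the size of the side containing $u$.

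If $t$ and $u$ are on different sides, then every cluster containing both contains $R$, so no $v\in R$ splits away from $(u,t)$. Thus $c_1^*(u,v)\le s(u)-1$. Equality holds when $v$ is on the side opposite to $u$. Taking the maximum over $v$ gives
\[
|f(u)-(s(u)-1)|<M/6\qquad\text{for all }u\in R.
\]
Let $B'$ be the side opposite to $a$, and let $b\in B'$. Since $f(a)\le f(b)$, we have $s(a)-s(b)<M/3$. Since $s(a)+s(b)=M$, this gives $|B'|=s(b)>M/3$.

If $v\in B'$, then no vertex of $R$ splits away from $(a,v)$, so $c_2^*(a,v)=0$ and $c_2(a,v)<M/6$. If $v\ne a$ is on the side of $a$, then all of $B'$ splits away from $(a,v)$, so $c_2(a,v)>M/3-M/6=M/6$. Hence $B=B'$.
\end{proof}

\subsection{An algorithm to sort the vertices}

For distinct $x,y\notin B$, write
\[
x\succ y\quad\text{if}\quad\cO(x,y,t)=x\ \text{ for more than half of the vertices }t\in B.
\]
We obtain the partial tree by running Algorithm~\ref{alg:main} on $V$.

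\begin{algorithm}[H]
\caption{$\texttt{partial-tree}(S)$}\label{alg:main}
\lIf{$|S|<M$}{\Return a leaf labeled $S$}
$(a,B)\gets\texttt{split-sample}(R(S))$\;
$H_0\gets B\cup\{y\in S\setminus(B\cup\{a\}):a\succ y\}$\;
Sort $S\setminus H_0$ by $\succ$, and let $H_1,\dots,H_k$ be the groups of tied vertices in increasing order\;
$\cI_i\gets\texttt{partial-tree}(H_i)$ for $i=0,\dots,k$\;
\Return $(\cdots((\cI_0,\cI_1),\cI_2)\cdots,\cI_k)$, where $(\cdot\,,\cdot)$ joins two trees under a new root\;
\end{algorithm}

\begin{lemma}\label{lem:sort}
Let $S$ be a large cluster with $R(S)$ reliable. Let $C_1$ be the smallest cluster containing $R(S)$, let $C_0$ be its child containing $B$, and let $C_0\subset C_1\subset\dots\subset C_m=S$ be the path in $\cT^*$ from $C_0$ to $S$. Then $k=m$, $H_0=C_0$, and $H_i=C_i\setminus C_{i-1}$ for $1\le i\le k$. In particular, each $H_i$ is a cluster, and none of them contains all of $R(S)$.
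\end{lemma}
\begin{proof}
For $x\in S$, let $\ell(x)$ be the least $i$ with $x\in C_i$. By Lemma~\ref{lem:split}, $\ell(a)=1$. We claim that for distinct $x,y\in S\setminus B$ with $\ell(x)\ge1$,
\begin{equation}\label{eq:compare}
x\succ y\iff\ell(x)>\ell(y).
\end{equation}
Let $t\in B\subseteq C_0$. If $\ell(x)>\ell(y)$, then $C_{\ell(y)}$ contains $y$ and $t$ but not $x$. If $\ell(y)\ge\ell(x)\ge1$, then $C_{\ell(y)}$ is the smallest cluster containing $y$ and $t$, and it contains $x$. So $x$ splits away from $(y,t)$ for every $t\in B$ in the first case, and for no $t\in B$ in the second. Fewer than $M/6<|B|/2$ of these triplets are corrupted, which proves~\eqref{eq:compare}.

Taking $x=a$ in~\eqref{eq:compare} gives $H_0=C_0$. On $S\setminus C_0$, the relation $\succ$ compares the values of $\ell$ exactly, so the groups of ties are the sets $C_i\setminus C_{i-1}$ in order. Each of them is the sibling of $C_{i-1}$ and hence a cluster. Finally, $H_0$ misses $a$, and every other $H_i$ misses $B$.
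\end{proof}

It remains to bound the depth of the recursion. We count records in a random order, as in the usual analysis of random search trees~\cite{SA96}.

\begin{lemma}\label{lem:depth}
With high probability, the event of Lemma~\ref{lem:reliable} holds and every vertex belongs to at most $D=2M(1+\ln n)$ of the large clusters on which Algorithm~\ref{alg:main} is called.
\end{lemma}
\begin{proof}
Fix $v\in V$. Independently of $\pi$, list $V$ as $y_1,\dots,y_n$ so that every cluster containing $v$ is a prefix of the list. Call $j$ a \emph{record} if $y_j$ is among the first $M$ of $y_1,\dots,y_j$ under $\pi$, and let $Z$ be the number of records. The rank of $y_j$ among $y_1,\dots,y_j$ is uniform in $\{1,\dots,j\}$, and these ranks are independent for different $j$. Therefore
\[
\mathbb{E}\bigl[2^Z\bigr]\le\prod_{j=1}^n\Bigl(1+\frac Mj\Bigr)\le e^{D/2},
\qquad\text{so}\qquad
\Pr[Z\ge D]\le(e/4)^{D/2}\le n^{-3}.
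\]

Assume the event of Lemma~\ref{lem:reliable}. By Lemma~\ref{lem:sort}, the calls containing $v$ are on clusters $S_1\supset\dots\supset S_{d+1}$, of which all but the last are large. For each $i\le d$, the same lemma gives a vertex $y_j\in R(S_i)\setminus S_{i+1}$. Since $S_i$ is a prefix containing $y_j$, it contains $y_1,\dots,y_j$, and so $j$ is a record. The sets $S_i\setminus S_{i+1}$ are disjoint, so $d\le Z$. A union bound over $v$ finishes the proof.
\end{proof}

\subsection{Finalizing the proof of Theorem~\ref{thm:partial}}
We condition on the event of Lemma~\ref{lem:depth}. To make the resource bounds unconditional, halt any run that exceeds them.

\paragraph{Proof of correctness.}
In Lemma~\ref{lem:sort}, the clusters $C_1,\dots,C_k$ contain $R(S)$ and are thus large. Each $H_i$ is a child of one of them, so it is either large or a super-vertex. The last line of Algorithm~\ref{alg:main} creates exactly the nodes $C_1,\dots,C_k$. By induction on $|S|$, the call on $S$ returns the subtree of $\cI^*$ rooted at $S$.

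\paragraph{Proof of efficiency.}
Apart from recursion, a call on a large cluster $S$ spends $O(M^3)$ time in Algorithm~\ref{alg:split}. It spends $O(|S|M\log n)$ time on everything else, using mergesort with $O(M)$ time per comparison. There are fewer than $n$ such calls, and their sizes sum to at most $nD$. The total time, and hence the number of queries, is
\[
O(nM^3+nDM\log n)=O(n\log^4 n).
\]
The counters can be computed on demand, and the sets waiting to be processed are disjoint. So these sets, the order $\pi$, and the output fit in $O(n)$ words.

On a PRAM, generate $\pi$ from independent random keys in $\{1,\dots,n^5\}$, which are distinct with high probability. In a call on $S$, find $R(S)$ by comparing all pairs of keys, and evaluate all counters and all comparisons $x\succ y$ in parallel. For $x\in H_i$ with $i\ge1$, the number of $y\in S\setminus H_0$ with $x\succ y$ is $|H_1|+\dots+|H_{i-1}|$. These numbers identify the groups and their order. The call therefore takes $O(|S|^2M)$ work and $O(\log n)$ depth. Calls at the same level of the recursion are on disjoint sets and run in parallel. Over $O(D)$ levels, the work is $O(n^2\log^3 n)$ and the depth is $O(\log^3 n)$.\qed

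\begin{remark}
The polynomial-time, $O(n^3)$-query statement of~\cite[Theorem 1]{BEWZ25} needs neither sampling nor sorting. Lemmas~\ref{lem:reliable} and~\ref{lem:split} hold, with the same proofs, if $R(S)$ is replaced by $S$ and $M$ by $|S|\ge M$. Algorithm~\ref{alg:split} then returns one child of each large cluster $S$, and recursing on both children gives $\cI^*$. Storing the answers keeps the number of queries at most $\binom n3$.
\end{remark}

\appendix
\section{Additional Settings}\label{app}

\subsection{Other success probabilities}
The corruption probability enters only through Lemma~\ref{lem:reliable}. If each triplet is uncorrupted with a constant probability $p>5/6$, take $M=\lceil\max\{600,\,3(p-5/6)^{-2}\}\ln n\rceil$. Hoeffding's inequality then gives $\exp(-2M(p-5/6)^2)\le n^{-5}$, and the other proofs are unchanged. We make no claim for $p\le5/6$.

\subsection{Oracles for approximately optimal trees}
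The proof of Theorem~\ref{thm:partial} never uses the optimality of $\cT^*$, and Lemma~\ref{lem:completion} and the proof of Theorem~\ref{thm:mw} compare the output directly with $\cT^*$. So if the oracle describes an arbitrary tree $\cT^*$, all four main theorems hold with $\cost_G(\cT^*)$ and $\rev_G(\cT^*)$ in place of the optima, with ``$\le$'' in place of ``$=$'' in Theorem~\ref{thm:das}. For the fast Moseley--Wang algorithm, this extension was left open in~\cite[Appendix B.2]{BEWZ25}.

\end{document}
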